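\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Fr}{F^{\mathsf{r}}}
\newcommand{\last}{\mathrm{last}}
\newcommand{\Push}{\mathrm{Push}}
\newcommand{\Pop}{\mathrm{Pop}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\rev}{\mathsf{R}}
\newcommand{\gen}[1]{\langle #1 \rangle}

\title[Sliding windows and deterministic context-free languages]{Randomized sliding window algorithms for deterministic context-free languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A sliding window algorithm for a language $L$ decides after every symbol of a stream whether the last $n$ symbols form a word of $L$. For regular languages its optimal space is known, both with and without randomness. This paper treats the deterministic context-free languages.

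We first prove that the number of residuals of such a language grows polynomially or exponentially. Hence its deterministic one-pass streaming space is constant, logarithmic or linear. We deduce that randomness saves at most a factor $\OO(\log n)$ over sliding windows, unless deterministic algorithms need linear space. We then show that every sufficiently regular function between $\log n$ and $n^{1-\epsilon}$ is, up to constant factors, both the deterministic and the randomized space complexity of a deterministic context-free language. Together the results determine all possible pairs of deterministic and randomized space exponents. They are $(\alpha,\alpha)$ and $(1,\alpha)$, where $\alpha \in [0,1]$ is the limit superior of a computable sequence of rationals.
\end{abstract}

\maketitle

\section{Introduction}

In the \emph{sliding window model} of Datar et al.~\cite{DGIM02} only the $n$ most recent symbols of a stream matter. One wants to answer queries about this window without storing it. If the query is membership in a fixed language $L$, we write $F_L(n)$ for the optimal number of bits of a deterministic algorithm and $\Fr_L(n)$ for that of a randomized algorithm.

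For regular languages both functions are understood. Ganardi, Hucke and Lohrey showed that $F_L$ is constant, logarithmic or linear \cite{GHL16}, and that randomization adds a single further class, $\log\log n$ \cite{GHL18}. The survey \cite{GHLMS25} gives a complete account. These results raise two questions for larger language classes. Which space bounds occur? And when does randomness help?

Earlier work beyond regular languages concerns the first question. Ganardi, Je\.z and Lohrey \cite{GJL18} proved that no context-free language lies between constant and logarithmic deterministic space. They constructed context-free languages of complexity $n^{1/c}$ for every integer $c \ge 2$. These are not deterministic context-free, and their intermediate deterministic examples have complexity $\log^2 n$. Ganardi \cite{Gan19} proved a trichotomy for visibly pushdown languages and windows of variable size, and asked which classes have such a simple hierarchy. As for the second question, marked palindromes show that randomness can reduce linear to logarithmic space (cf.~\cite[Section~8]{GHL18}).

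In this paper we address both questions for the class of all deterministic context-free languages. The results are stated in Section~\ref{sec-main}; we outline them here.

Theorem~\ref{thm-growth} is the main structural result and does not depend on windows. It says that the number of residuals $u^{-1}L$ with $|u| \le n$ grows polynomially or exponentially. In the exponential case the residuals can be told apart by words of linear length, so that $F_L(n) \notin o(n)$. The difficulty is that many different stack contents may define the same residual. For example, a stack over two letters may later be inspected only for the number of occurrences of one letter or of the other. One has to show that such coincidences never produce intermediate growth.

Theorem~\ref{thm-derand} concerns randomness. If $F_L(n) \in o(n)$, then randomization saves at most a factor $\OO(\log n)$. For regular languages this follows from \cite{GHL18}. For nondeterministic context-free languages it is false.

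Theorem~\ref{thm-hierarchy} concerns the possible space bounds. Every sufficiently regular function between $\log n$ and $n^{1-\epsilon}$ occurs, with matching deterministic upper and randomized lower bounds. Examples are $n^{0.99}$, $2^{\sqrt{\log n}}$ and $\log n \cdot \log\log n$. Finally, Theorem~\ref{thm-exponents} lists all pairs of exponents of $F_L$ and $\Fr_L$.

Let us mention the closest related results and the ideas that we borrow. It is classical that the number of \emph{words} in a context-free language grows polynomially or exponentially; see \cite{BG02}. The number of residuals is a different quantity, close to the automaticity studied by Glaister and Shallit \cite{GS98}. For visibly pushdown languages one can choose representatives of the residuals by a rational function, which is the basis of \cite{Gan19}. Our proof needs no representatives. Treating stack words as substitutions of infinite trees, or as matrices of power series, comes from work on the equivalence problem \cite{Cou83,Jan21,Sen01}. The counting step in Lemma~\ref{lem-base} adapts the F{\o}lner argument for groups of subexponential growth. Section~\ref{sec-derand} uses the known link between one-way communication and VC dimension \cite{KNR99}. Section~\ref{sec-hierarchy} uses Hartmanis' method of checking a computation with two pushdown automata \cite{Har67}.

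\section{Preliminaries} \label{sec-prel}

Logarithms have base two, and $w^\rev$ is the reversal of the word $w$. For $L \subseteq \Sigma^*$, the \emph{residual} of $u \in \Sigma^*$ is $u^{-1}L = \{ v : uv \in L\}$. We put
\[
\rho_L(n) = |\{ u^{-1}L : |u| \le n \}|.
\]
A word $v$ \emph{separates} $u$ and $u'$ if exactly one of $uv, u'v$ belongs to $L$.

\subsection{Pushdown automata}

A \emph{deterministic pushdown automaton} (DPDA) has a finite state set $Q$, an initial state $q_0$ and a stack alphabet $\Gamma$. There are three kinds of states.
\begin{itemize}
\item A \emph{reading} state consumes an input letter, which determines the next state.
\item A \emph{pushing} state pushes a fixed symbol and moves to a fixed state.
\item A \emph{popping} state removes the top symbol, which determines the next state.
\end{itemize}
Some reading states are final. Configurations are pairs $(q,\alpha) \in Q \times \Gamma^*$, with the top of the stack on the left. The language $L(q,\alpha)$ consists of the words $w$ such that the run from $(q,\alpha)$ arrives in a final state after consuming exactly $w$.

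Every deterministic context-free language (DCFL) equals $L(q_0,\varepsilon)$ for a DPDA whose run from $(q_0,\varepsilon)$ consumes every input and then arrives in a reading state. Moreover, the prefix closure of a DCFL is a DCFL. For both facts see \cite[Chapter~10]{HU79}. We only consider DPDAs of this form. Their stack grows by at most $|Q|$ symbols between two reading states, since otherwise the run would push forever.

\subsection{Factorization forests}

We use Simon's theorem in the following form.

\begin{theorem}[\cite{Sim90}] \label{thm-simon}
Let $g$ be a homomorphism from a semigroup $S$ to a finite semigroup and let $X_0 \subseteq S$. Define
\[
X_{i+1} = X_i \cup X_iX_i \cup \bigcup_{e = e^2} \big(X_i \cap g^{-1}(e)\big)^+ .
\]
Then $X_0^+ = X_i$ for some $i$.
\end{theorem}

\section{Sliding window algorithms}

We use the fixed-size model of \cite{GHL18}. Fix a padding symbol $\square \in \Sigma$ and let $\last_n(x)$ be the suffix of length $n$ of $\square^n x$. Put $L_n = \{ x \in \Sigma^* : \last_n(x) \in L\}$. Then $F_L(n)$ is the logarithm of the least number of states of a deterministic automaton for $L_n$. Likewise $\Fr_L(n)$ is the logarithm of the least number of states of a probabilistic automaton that, on every stream $x$, decides $x \in L_n$ with error probability at most $1/3$. Clearly $\Fr_L(n) \le F_L(n) \in \OO(n)$.

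The \emph{exponent} of a function $f \ge 0$ is $\limsup_{n \to \infty} \log(1+f(n))/\log n$.

In the \emph{augmented index problem}, Alice holds $y \in \{0,1\}^k$. Bob holds a position $i$ together with $y_1, \dots, y_{i-1}$, and must output $y_i$.

\begin{theorem}[\cite{BJKK04,MNSW98}] \label{thm-index}
Every randomized one-way protocol from Alice to Bob for the augmented index problem with error at most $1/3$ sends $\Omega(k)$ bits.
\end{theorem}

\section{Main results} \label{sec-main}

We begin with the dichotomy for residuals.

\begin{theorem} \label{thm-growth}
For every DCFL $L$ exactly one of the following holds.
\begin{enumerate}
\item $\rho_L(n) \in n^{\OO(1)}$.
\item $\rho_L(n) \in 2^{\Omega(n)}$ and $F_L(n) \notin o(n)$.
\end{enumerate}
\end{theorem}

In the ordinary streaming model, where no symbol expires, the optimal deterministic space on inputs of length at most $n$ is $\log \rho_L(n)$ up to rounding. If $L$ is not regular, then $\rho_L$ is strictly increasing. This gives a trichotomy.

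\begin{corollary}
The deterministic one-pass streaming space of every DCFL is $\OO(1)$, $\Theta(\log n)$ or $\Theta(n)$.
\end{corollary}

The second theorem limits the power of randomness.

\begin{theorem} \label{thm-derand}
For every DCFL $L$ we have $F_L(n) \notin o(n)$ or
\[
F_L(n) \in \OO\big((\Fr_L(n)+1) \cdot \log n\big).
\]
\end{theorem}

The factor $\log n$ is optimal up to a factor $\log\log n$, because $ab^*$ has logarithmic deterministic and doubly logarithmic randomized complexity \cite{GHL18}.

The third theorem shows that, unlike streaming, sliding windows admit no finite classification.

\begin{theorem} \label{thm-hierarchy}
Let $f$ be a positive function with the following properties.
\begin{enumerate}
\item $f(n)/\log n$ is eventually nondecreasing.
\item $f(2n)/f(n)$ converges to $2^\alpha$ for some $0 \le \alpha < 1$.
\item Given $t$, one can compute $\log f(2^t)$ up to an additive constant in space $o(t)$.
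\end{enumerate}
Then there is a DCFL $L$ with $F_L(n) \in \Theta(f(n))$ and $\Fr_L(n) \in \Theta(f(n))$.
\end{theorem}

The theorem applies for instance to $n^\alpha (\log n)^\gamma$ for rationals $0 < \alpha < 1$ and $\gamma$, and to $(\log n)^\gamma$ for rationals $\gamma \ge 1$. By the gap theorem of \cite{GJL18}, it cannot be extended to unbounded functions in $o(\log n)$.

Call a real number \emph{limsup computable} if it is the limit superior of a computable sequence of rationals. Every computable real has this property.

\begin{theorem} \label{thm-exponents}
The pairs (exponent of $F_L$, exponent of $\Fr_L$) for DCFLs $L$ are exactly the pairs $(\alpha,\alpha)$ and $(1,\alpha)$ with $\alpha \in [0,1]$ limsup computable.
\end{theorem}

Two finer questions remain open. We do not know whether $F_L(n) \in o(n)$ implies $F_L(n) \in \OO(n^{1-\epsilon})$ for some $\epsilon > 0$. We also do not determine the randomized space bounds between $\log\log n$ and $\log n$.

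\section{Substitutions of infinite trees} \label{sec-trees}

This section provides the combinatorial tools for Theorem~\ref{thm-growth}.

\subsection{Trees and tuples}

Fix the input alphabet $\Sigma$. A \emph{tree} over the variables $z_1, \dots, z_r$ is a finite or infinite tree whose leaves are labelled with variables. Each inner node is labelled with $0$ or $1$ and has one child for each letter of $\Sigma$. Nodes are addressed by words, so a language is the same as a tree without leaves. The \emph{children} of a tree are its subtrees at depth one.

We write $s \equiv_k t$ if $s$ and $t$ agree on all nodes of depth less than $k$; the relation $\equiv_\infty$ is equality. In the resulting topology the trees over $z_1, \dots, z_r$ form a compact space, and each variable is an isolated point.

A \emph{$(d,r)$-tuple} is a $d$-tuple of trees over $z_1, \dots, z_r$. If $\kappa$ is an $r$-tuple of trees, then $s\kappa$ is obtained from $s$ by substituting $\kappa_i$ for $z_i$. The product $\varphi\kappa$ of tuples is defined componentwise. It is associative and respects $\equiv_k$.

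A $(d,r)$-tuple is \emph{$n$-shallow} if each of $z_1, \dots, z_r$ occurs in some component at depth at most $n$. The product of an $n$-shallow and an $n'$-shallow tuple is $(n+n')$-shallow. An $n$-shallow tuple $\varphi$ can be cancelled on the left:
\begin{equation} \label{eq-cancel}
\varphi\psi \equiv_{k+n} \varphi\psi' \quad\Longrightarrow\quad \psi \equiv_k \psi' .
\end{equation}

For a finite set $K$ of trees, enumerated by a tuple $\kappa$, let $\gen{K}$ be the set of all trees $s\kappa$. A tree in $\gen{K} \setminus K$ has an inner root, and its children belong to $\gen{K}$. We write $t \in_k \gen{K}$ if $t \equiv_k t'$ for some $t' \in \gen{K}$. For $k \ge 1$ this holds if and only if $t \equiv_k u$ for some $u \in K$, or $t$ has an inner root and every child $t_a$ satisfies $t_a \in_{k-1} \gen{K}$.

The \emph{rank} of a tuple $\varphi$ is the least $r$ such that $\varphi = \chi\kappa$ for an $r$-tuple $\kappa$. Equivalently, it is the least size of a set $K$ such that $\gen{K}$ contains the components of $\varphi$. The rank of a product is at most the rank of each factor. An $r$-tuple of rank $r$ is \emph{full}.

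\subsection{Approximate equations}

\begin{lemma} \label{lem-elim}
For every tree $s \neq z_i$ there is a tree $s'$ in which $z_i$ does not occur, such that $\kappa_i \equiv_k s\kappa$ implies $\kappa_i \equiv_k s'\kappa$ for all $\kappa$ and all $k \in \N \cup \{\infty\}$.
\end{lemma}

\begin{proof}
Let $s_0 = s$ and obtain $s_{j+1}$ from $s_j$ by substituting $s$ for $z_i$. If $\kappa_i \equiv_k s\kappa$, then $\kappa_i \equiv_k s_j\kappa$ for all $j$. In $s_j$ the variable $z_i$ occurs only at depth greater than $j$. Hence the $s_j$ converge, and we take their limit.
\end{proof}

\begin{lemma} \label{lem-solve}
For every finite system of equations $s_j = t_j$ between trees there is a constant $c$ with the following property. If $s_j\kappa \equiv_{k+c} t_j\kappa$ for all $j$, then there is a tuple $\mu \equiv_k \kappa$ with $s_j\mu = t_j\mu$ for all $j$.
\end{lemma}

\begin{proof}
We use induction on the number of variables in the system. If all equations are trivial, take $\mu = \kappa$. Otherwise choose a node of minimal depth $c_0$ at which the two sides of some equation differ. If it is an inner node on both sides, the claim holds vacuously with $c = c_0+1$.

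In the remaining case the two subtrees at this node are $z_i$ and some $s \ne z_i$. Substitute the tree $s'$ from Lemma~\ref{lem-elim} for $z_i$ throughout the system. Let $c'$ be the constant for the new system, and put $c = c_0 + c'$. If $\kappa$ satisfies the hypothesis, then $\kappa_i \equiv_{k+c'} s'\kappa$. So the other components of $\kappa$ solve the new system modulo $\equiv_{k+c'}$. Take the solution $\mu$ given by induction and extend it by $\mu_i = s'\mu$.
\end{proof}

The next lemma says that fullness is robust.

\begin{lemma} \label{lem-full}
For every full $r$-tuple $\varphi$ there is a constant $c$ such that the following hold for all $k$.
\begin{enumerate}
\item If $s\varphi \equiv_{k+c} t\varphi$, then $s \equiv_k t$. In particular, $s\varphi = t\varphi$ implies $s = t$.
\item If $\chi\varphi$ is $\equiv_{k+c}$-equivalent to a tuple of rank less than $r$, then $\chi$ is $\equiv_k$-equivalent to a tuple of rank less than $r$.
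\end{enumerate}
\end{lemma}

\begin{proof}
The $r$-tuples of rank less than $r$ over the variables of $\varphi$ form a continuous image of a compact set. So there is $c \ge 1$ such that $\varphi$ is not $\equiv_c$-equivalent to any of them.

(1) Suppose that $s \not\equiv_k t$ and consider a topmost node at which they differ. It cannot be an inner node of both. So its subtrees are a variable $z_i$ and a tree $u \ne z_i$, and $\varphi_i \equiv_c u\varphi$. By Lemma~\ref{lem-elim} we get $\varphi_i \in_c \gen{\{\varphi_j : j \ne i\}}$, contrary to the choice of $c$.

(2) Let $K$ be a set of fewer than $r$ trees such that every component $t$ of $\chi$ satisfies $t\varphi \in_{k+c} \gen{K}$. For $u \in K$ choose, by compactness, a tree $s_u$ such that $s_u\varphi$ agrees with $u$ to the largest possible depth. Define
\begin{align*}
I &= \{ i : \varphi_i \in_c \gen{K} \}, \\
J &= \{ u \in K : s_u\varphi \equiv_c u \text{ and } s_u \notin \{z_i : i \in I\} \}, \\
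K' &= \{ z_i : i \in I \} \cup \{ s_u : u \in J \}.
\end{align*}
The statement follows from two claims.

\medskip\noindent
\emph{Claim 1.} For all $t$ and $j$, if $t\varphi \in_{j+c} \gen{K}$ then $t \in_j \gen{K'}$.

We use induction on $j$; the case $j = 0$ is trivial. If $t = z_i$, then $i \in I$ and $t \in K'$. If $t\varphi \equiv_{j+c} u$ for some $u \in K$, then also $s_u\varphi \equiv_{j+c} u$. Hence $s_u \in K'$, and $t \equiv_j s_u$ by (1). Otherwise $t$ has an inner root and the induction hypothesis applies to its children.

\medskip\noindent
\emph{Claim 2.} $|I| + |J| \le |K|$, and thus $|K'| < r$.

Let $G = \{ \varphi_i : i \notin I\} \cup (K \setminus J)$. We show by induction on $j \le c$ that $u \in_j \gen{G}$ for all $u \in K$ and $\varphi_i \in_j \gen{G}$ for all $i$. Let $j \ge 1$ and $u \in J$, so $u \equiv_c s_u\varphi$. Either $s_u = z_i$ with $i \notin I$, or $s_u$ has an inner root and we can apply the induction hypothesis to the $\varphi_i$. In both cases $u \in_j \gen{G}$. So the assertion holds for all $u \in K$. It then holds for the $\varphi_i$ with $i \in I$, because $\varphi_i \in_c \gen{K}$, and it is trivial for $i \notin I$. For $j = c$ the choice of $c$ gives $r \le |G| \le r - |I| + |K| - |J|$.
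\end{proof}

The identity tuple $(z_1, \dots, z_r)$ is full and is $\equiv_1$-equivalent only to itself. Iterating point (2) therefore yields:

\begin{corollary} \label{cor-full}
For every finite set $\Phi$ of full $(r,r)$-tuples there is a constant $c$ such that no product of $j$ tuples from $\Phi$ is $\equiv_{cj+1}$-equivalent to a tuple of rank less than $r$.
\end{corollary}

\subsection{Counting left factors}

The bound in the next lemma does not depend on $\theta$. This uniformity is the source of polynomial growth.

\begin{lemma} \label{lem-cuts}
Let $\theta$ be a tuple of rank $r \ge 1$. Let $\Phi$ be a finite set of $n$-shallow tuples over $z_1, \dots, z_r$ such that for each $\varphi \in \Phi$ there is an $r$-tuple $\kappa$ with $\varphi\kappa = \theta$. Then $|\Phi| \le (r(n+1))^r$.
\end{lemma}

\begin{proof}
A \emph{cut} is a set $K$ of $r$ trees such that $\gen{K}$ contains the components of $\theta$. Any tuple that enumerates a cut is full. Fix one $\kappa$ for each $\varphi \in \Phi$. It enumerates a cut, and it determines $\varphi$ by Lemma~\ref{lem-full}(1). So it suffices to count these tuples $\kappa$. Lemma~\ref{lem-full}(1) also shows that a member of a cut $K$ is not of the form $s\kappa$ with $s$ having an inner root. Consequently, for cuts $K$ and $K'$,
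\begin{equation} \label{eq-nested}
K' \subseteq \gen{K} \quad\Longrightarrow\quad K \cap \gen{K'} \subseteq K' .
\end{equation}

\medskip\noindent
\emph{Claim.} For cuts $K, K'$, the set $M = (K \cap \gen{K'}) \cup (K' \cap \gen{K})$ is a cut with $\gen{M} = \gen{K} \cap \gen{K'}$.

A tree in $(\gen{K} \cap \gen{K'}) \setminus M$ lies neither in $K$ nor in $K'$. So it has an inner root and its children are again in $\gen{K} \cap \gen{K'}$. Stopping each branch at the first subtree from $M$ shows that $\gen{M} = \gen{K} \cap \gen{K'}$. Hence $|M| \ge r$.

Now let $G = (K \cap K') \cup ((K \cup K') \setminus M)$, a set of size $2r - |M|$. A tree in $(\gen{K} \cup \gen{K'}) \setminus G$ lies in $\gen{K} \setminus K$ or in $\gen{K'} \setminus K'$. So it has an inner root and its children are in $\gen{K} \cup \gen{K'}$. As before we get $\gen{K} \subseteq \gen{G}$. Hence $|G| \ge r$ and $|M| = r$, which proves the claim.

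\medskip
Let $\mathcal{K}$ be the finite set of cuts all of whose members occur in the chosen tuples $\kappa$. Suppose that $X \subseteq \gen{K}$ for some $K \in \mathcal{K}$. By the claim and \eqref{eq-nested}, there is a unique such $K$ for which $\gen{K}$ is least. We denote it by $\min(X)$.

Consider $\varphi \in \Phi$ with its tuple $\kappa$ and its cut $K$. Define $K_0 = \min(\emptyset)$ and
\[
K_{j+1} = \min\big( (K_j \cap K) \cup \{ \text{children of trees in } K_j \setminus K \} \big).
\]
By induction these cuts exist and satisfy $K_j \subseteq \gen{K_{j+1}} \subseteq \gen{K}$. By \eqref{eq-nested} we have $K_j \cap K \subseteq K_{j+1}$.

Every subtree $t$ of $\varphi$ at depth $j$ satisfies $t\kappa \in \gen{K_j}$. This is clear for $j = 0$. If it holds for a tree $t$ with an inner root, then $t\kappa \notin K$. So the children of $t\kappa$ lie in $\gen{K_{j+1}}$, whether or not $t\kappa \in K_j$. Since $\varphi$ is $n$-shallow, we obtain $K \subseteq \gen{K_n}$, and hence $K = K_n$ by \eqref{eq-nested}.

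Fix an enumeration of every cut in $\mathcal{K}$. For each component $\kappa_i$ record the least $j \le n$ with $\kappa_i \in K_j$, and the index of $\kappa_i$ in $K_j$. From these data one reconstructs successively $K_0$, $K_0 \cap K$, $K_1$, $K_1 \cap K, \dots$, and finally $\kappa$. There are at most $(r(n+1))^r$ possible records.
\end{proof}

\section{The growth of residuals} \label{sec-growth}

In this section we prove Theorem~\ref{thm-growth}. We first study semigroups of substitutions and then apply the result to the stack of a DPDA.

\subsection{Semigroups of substitutions}

\begin{definition}
Let $S \subseteq \Gamma^+$ be closed under concatenation. A \emph{representation} of $S$ is a homomorphism $x \mapsto \hat{x}$ into the $(d,d)$-tuples, for some $d$, such that $\hat{x}$ is $\OO(|x|)$-shallow. It is \emph{wild} if for some constant $c$ the set $\{ \hat{x} : x \in S, |x| \le m\}$ meets $2^{\Omega(m)}$ classes of $\equiv_{cm}$. A set $X \subseteq S$ is \emph{thin} if $|\{ \hat{x} : x \in X, |x| \le m\}| \in m^{\OO(1)}$.
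\end{definition}

Thin sets are closed under subsets, finite unions and products. Our goal is the following proposition.

\begin{proposition} \label{prop-plus}
If a representation is not wild and $X$ is thin, then $X^+$ is thin.
\end{proposition}

The case $d = 0$ is trivial. We fix a representation with $d \ge 1$ that is not wild. Its restrictions to subsemigroups are not wild either.

\begin{lemma} \label{lem-base}
Every subsemigroup $T$ of $S$ contains a word $v$ such that $Tv$ is thin.
\end{lemma}

\begin{proof}
Choose $v \in T$ such that the rank $r$ of $\hat{v}$ is minimal; note that $r \ge 1$. Write $\hat{v} = \chi\kappa$ with a $(d,r)$-tuple $\chi$ and an $(r,d)$-tuple $\kappa$. Then $\kappa$ is full, and all variables occur in $\chi$ and in $\kappa$. For $x \in T$ put $\tilde{x} = \kappa\hat{x}\chi$. Then
\begin{equation} \label{eq-sandwich}
\hat{v}\hat{x}_1\hat{v}\hat{x}_2 \cdots \hat{x}_j\hat{v} = \chi\,\tilde{x}_1 \cdots \tilde{x}_j\,\kappa .
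\end{equation}
By the minimality of $r$, each $\tilde{x}$ is a full $(r,r)$-tuple. It is $\OO(|x|)$-shallow. By \eqref{eq-cancel} it determines $\hat{x}\chi$, and hence $\hat{x}\hat{v}$.

Fix $m$ and let $\Phi = \{ \tilde{x} : x \in T, |x| \le m\} = \{\varphi_1, \dots, \varphi_\ell\}$. We must bound $\ell$ polynomially in $m$, and may assume $\ell \ge 2$. Consider the system
\begin{equation} \label{eq-system}
\varphi_1\zeta_1 = \varphi_2\zeta_2 = \dots = \varphi_\ell\zeta_\ell ,
\end{equation}
where the $\zeta_i$ are disjoint $r$-tuples of variables. Choose $c$ large enough for Lemma~\ref{lem-solve} applied to \eqref{eq-system}, for Corollary~\ref{cor-full} applied to $\Phi$, and so that all $\varphi_i$ are $c$-shallow. The constant $c$ depends on $m$, but it will not enter the final bound. Put $C = 2c+1$.

Let $a_j$ be the number of $\equiv_{Cj}$-classes met by $\Phi^j$. By \eqref{eq-cancel}, each of the sets $\varphi_i\Phi^j$ meets at least $a_j$ classes of $\equiv_{C(j+1)}$. Suppose that, for every $j$, no class is met by all $\ell$ of these sets. Then $\ell a_j \le (\ell-1)a_{j+1}$, so $a_j$ grows exponentially. By \eqref{eq-cancel} for $\chi$ and Lemma~\ref{lem-full}(1) for $\kappa$, the tuples \eqref{eq-sandwich} with $|x_i| \le m$ then meet $2^{\Omega(j)}$ classes of $\equiv_{Cj + \OO(1)}$. They represent words of length $\OO(j)$, so the representation is wild, a contradiction.

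Hence there are $j$ and $\psi_1, \dots, \psi_\ell \in \Phi^j$ such that all $\varphi_i\psi_i$ are $\equiv_{C(j+1)}$-equivalent. Let $k = c(j+1)+1$, so that $k + c \le C(j+1)$. By Lemma~\ref{lem-solve} there are $r$-tuples $\mu_i \equiv_k \psi_i$ with
\[
\theta := \varphi_1\mu_1 = \dots = \varphi_\ell\mu_\ell .
\]
Since $\theta \equiv_k \varphi_1\psi_1 \in \Phi^{j+1}$, Corollary~\ref{cor-full} shows that $\theta$ has rank $r$. All $\varphi_i$ are $\OO(m)$-shallow, so Lemma~\ref{lem-cuts} gives $\ell \in \OO(m^r)$.
\end{proof}

\begin{lemma} \label{lem-ore}
For all $x, y \in S$ there are $u, u' \in \{x,y\}^+$ with $\hat{x}\hat{u} = \hat{y}\hat{u}'$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem-base} to $T = \{x,y\}^+$. For large $j$, two of the $2^j$ sequences of $j$ factors $x$ or $y$, followed by $v$, have the same value. Cancel their common initial factors by \eqref{eq-cancel}.
\end{proof}

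Lemma~\ref{lem-base} requires a special last factor $v$. The next lemma, which is pure linear algebra, will let us exchange $v$ for other words.

\begin{lemma} \label{lem-linear}
Let $H$ be a semigroup of linear maps on a finite-dimensional vector space $V$ over a skew field. Assume that for all $x, y \in H$ there are $u, u' \in \{x,y\}^+$ with $xu = yu'$. Then there are a homomorphism $g$ from $H$ to a finite semigroup and a number $N \ge 1$ such that, for each idempotent $e$, all maps in $g^{-1}(e)^N$ have the same image.
\end{lemma}

\begin{proof}
If all images in a subsemigroup have the same dimension, then they are equal, since $xV = xuV = yu'V = yV$. So it suffices to make the dimension of the image constant on the subsemigroup $g^{-1}(e)^N$. We use induction on $\dim V$, and may assume that $H$ contains a nonzero map.

\medskip\noindent
\emph{Case 1.} There is an $H$-invariant subspace $U$ with $0 \ne U \ne V$. Apply the induction hypothesis to $U$ and to $V/U$. Let $g$ be the pair of the two homomorphisms and $N$ the larger of the two numbers. Let $e$ be idempotent and $T = g^{-1}(e)^N$. The maps in $T$ have images of a constant dimension $d_1$ on $U$ and $d_2$ on $V/U$.

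Let $x, y \in T$. Then $x$ is injective on $(yV+U)/U$, and hence $xyV \cap U = x(yV \cap U)$. This space lies between $xyU$ and $xU$, so it has dimension $d_1$. Therefore $\dim xyV = d_1 + d_2$, and the number $2N$ works.

\medskip\noindent
\emph{Case 2.} There is no such subspace. Let $H^1$ be $H$ together with the identity. For a subspace $W \ne 0$ the spaces $sW$ with $s \in H^1$ span $V$. So for every nonzero $x \in H$ there is $s \in H^1$ with $xsW \ne 0$. Let $r$ be the least positive dimension of an image, and let $\mathcal{W}$ be the set of images of dimension $r$. Each map in $H$ sends $\mathcal{W}$ into $\mathcal{W} \cup \{0\}$.

We claim that a map $z \in H$ with $zV \in \mathcal{W}$ is nonzero on at most one member of $\mathcal{W}$. Suppose that it is nonzero on $xV, yV \in \mathcal{W}$. Then it maps both onto $zV$. Choose $s, s' \in H^1$ such that $x' = xsz$ and $y' = ys'z$ are nonzero. Then $x'$ maps both $xV$ and $yV$ onto $xV$, and $y'$ maps both onto $yV$. So all products of $x'$ and $y'$ have images of dimension $r$. By the first paragraph, $xV = yV$.

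For each $W \in \mathcal{W}$ some map $z \in H$ with $zV \in \mathcal{W}$ is nonzero on $W$. It is injective on $W$ and, by the claim, zero on the other members of $\mathcal{W}$. So the sum of the spaces in $\mathcal{W}$ is direct, and $\mathcal{W}$ is finite. This sum is invariant and hence equals $V$. Let $g(x)$ be the map that $x$ induces on $\mathcal{W} \cup \{0\}$. It determines $xV$, so $N = 1$ works.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-plus}]
We associate with a tree over $z_1, \dots, z_d$ a row of $d+1$ power series in the noncommuting letters $\Sigma$. For $i \le d$, entry $i$ is the sum of the addresses of the leaves labelled $z_i$. The last entry is the sum of the addresses of the nodes labelled $1$. A $(d,d)$-tuple gives $d$ such rows, to which we add the row $(0, \dots, 0, 1)$. This is an injective homomorphism into the square matrices over $\mathbb{Q}\langle\!\langle \Sigma \rangle\!\rangle$. That ring embeds into a skew field by the Malcev--Neumann construction \cite[Section~2.4]{Cohn95}.

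By Lemma~\ref{lem-ore} we can apply Lemma~\ref{lem-linear} to the matrices of the tuples $\hat{x}$, acting on columns. We regard $g$ as a homomorphism on $S$. By Theorem~\ref{thm-simon} it suffices to treat a thin set $X \subseteq T = g^{-1}(e)$, where $e$ is idempotent.

By Lemma~\ref{lem-base} there is $v \in T$ such that $Tv$ is thin. Then $Tv^N$ is thin as well. For $w \in X^N$ the matrices of $\hat{w}$ and $\hat{v}^N$ have the same image. So $\hat{x}\hat{v}^N = \hat{y}\hat{v}^N$ implies $\hat{x}\hat{w} = \hat{y}\hat{w}$. Thus, for $x \in X^+$ and $w \in X^N$, the tuple $\hat{x}\hat{w}$ is determined by $\hat{x}\hat{v}^N$ and $\hat{w}$. It follows that $X^+X^N$ is thin, and so is $X^+ = X \cup \dots \cup X^N \cup X^+X^N$.
\end{proof}

\subsection{Representations of stack words}

Fix a DPDA for $L$. For $\alpha \in \Gamma^*$ we define two relations on $Q$.
\begin{itemize}
\item $(p,p') \in \Push(\alpha)$ if some run leads from $(p,\varepsilon)$ to $(p',\alpha)$.
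\item $(p,p') \in \Pop(\alpha)$ if some run from $(p,\alpha)$ is in state $p'$ when its stack is empty for the first time.
\end{itemize}
Composing relations from left to right, we have $\Push(\alpha\beta) = \Push(\beta)\Push(\alpha)$ and $\Pop(\alpha\beta) = \Pop(\alpha)\Pop(\beta)$. So $h(\alpha) = (\Push(\alpha), \Pop(\alpha))$ defines a homomorphism onto a finite monoid. We also write $\Push(e)$ and $\Pop(e)$ for the components of an element $e$ of this monoid.

Every pair in $\Push(\alpha)$ or $\Pop(\alpha)$ is witnessed by an input of length $\OO(|\alpha|+1)$. Whether $(q,\alpha)$ is reachable depends only on $q$ and $h(\alpha)$. By determinism, reachable configurations satisfy
\begin{equation} \label{eq-transparent}
L(q,\sigma\alpha) = L(q,\sigma\alpha') \iff L(p,\alpha) = L(p,\alpha') \text{ for all } p \in q \cdot \Pop(\sigma).
\end{equation}

\begin{definition}
A \emph{context} is a triple $(e,R,e_0)$, where $e \in h(\Gamma^+)$ is idempotent, $e_0 \in h(\Gamma^*)$ satisfies $ee_0 = e_0$, and $R \subseteq Q$. We require that there are $q \in Q$ and $\sigma \in \Gamma^*$ such that $R = q \cdot \Pop(\sigma)\Pop(e)$ and $(q,\sigma\beta)$ is reachable for all $\beta \in h^{-1}(e_0)$.
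\end{definition}

There are finitely many contexts. Fix one and put $S = h^{-1}(e) \cap \Gamma^+$ and $B = h^{-1}(e_0)$. Then $SB \subseteq B$ and $R \cdot \Pop(e) = R$. The configurations $(p,\beta)$ with $p \in R$ and $\beta \in B$ are reachable. Let $V(\beta)$ be the tuple $(L(p,\beta))_{p \in R}$ of trees without leaves.

For $x \in S$ and $p \in R$, unfold the runs from $(p,x)$ into a tree, stopping each run when its stack becomes empty. A word $w$ is a leaf labelled $z_{p'}$ if the run stops in state $p'$ after consuming exactly $w$. It is an inner node if the run consumes $w$ and then reaches a reading state without stopping; its label tells whether that state is final. These trees form a tuple $T_x$ over the variables $z_p$, $p \in R$. It is $\OO(|x|)$-shallow because $R \cdot \Pop(e) = R$, and
\[
V(x\beta) = T_x V(\beta) \qquad \text{for all } \beta \in B.
\]

The components of $V$ may depend on each other. We now remove these dependencies.

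\begin{lemma} \label{lem-rep}
There are a representation $x \mapsto \hat{x}$ of $S$, a finite set $B_0 \subseteq B$ and a constant $c$ such that the following hold for all $x, y \in S$ and all $k$.
\begin{enumerate}
\item $\hat{x} = \hat{y}$ if and only if $V(x\beta) = V(y\beta)$ for all $\beta \in B$.
\item If $V(x\beta) \equiv_{k+c} V(y\beta)$ for all $\beta \in B_0$, then $\hat{x} \equiv_k \hat{y}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a minimal set $R_0 \subseteq R$ with the following property: there is a tuple $\tau$ such that $V(\beta) = \tau V_0(\beta)$ for all $\beta \in B$, where $V_0$ is the restriction of $V$ to $R_0$. We may assume $\tau_p = z_p$ for $p \in R_0$.

Let $p \in R_0$ and let $s \ne z_p$ be a tree over the variables indexed by $R_0$. By minimality and Lemma~\ref{lem-elim}, there is $\beta \in B$ with $L(p,\beta) \ne sV_0(\beta)$. The trees $s \ne z_p$ form a compact set. So there are a finite set $B_0$ and a constant $c$ such that we can always find $\beta \in B_0$ with $L(p,\beta) \not\equiv_c sV_0(\beta)$. Considering a topmost difference of $s$ and $t$, as in Lemma~\ref{lem-full}(1), we obtain
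\begin{equation} \label{eq-test}
sV_0(\beta) \equiv_{k+c} tV_0(\beta) \text{ for all } \beta \in B_0 \quad\Longrightarrow\quad s \equiv_k t .
\end{equation}

Let $\hat{x}$ consist of the components of $T_x\tau$ that are indexed by $R_0$. Then $V_0(x\beta) = \hat{x}V_0(\beta)$ for all $\beta \in B$. With \eqref{eq-test} this gives (1) and (2), and shows that $x \mapsto \hat{x}$ is a homomorphism. It also gives $\tau\hat{x} = T_x\tau$, since both sides map $V_0(\beta)$ to $V(x\beta)$. The tuple $T_x\tau$ is $\OO(|x|)$-shallow, and hence so is $\hat{x}$.
\end{proof}

Theorem~\ref{thm-growth} follows from the next two propositions.

\subsection{The polynomial case}

\begin{proposition}
If no context has a wild representation, then $\rho_L(n) \in n^{\OO(1)}$.
\end{proposition}

\begin{proof}
Write $\alpha \approx \alpha'$ if $h(\alpha) = h(\alpha')$ and $L(q,\sigma\alpha\beta) = L(q,\sigma\alpha'\beta)$ for all $q, \sigma, \beta$ such that $(q,\sigma\alpha\beta)$ is reachable. This is a congruence on $\Gamma^*$. Call a set \emph{small} if its words of length at most $m$ lie in $m^{\OO(1)}$ classes of $\approx$. The stack has height $\OO(n)$ after $n$ input letters, so it suffices to show that $\Gamma^+$ is small. Small sets are closed under subsets, finite unions and products. By Theorem~\ref{thm-simon} it remains to show that $X^+$ is small whenever $X \subseteq h^{-1}(e) \cap \Gamma^+$ is small and $e$ is idempotent.

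Consider a context $(e,R,e_0)$ with its $q$ and $\sigma$, and let $x \approx x'$ be words in $X$. For $y \in S$ and $\beta \in B$ the configuration $(q,\sigma yx\beta)$ is reachable. So \eqref{eq-transparent} gives $V(x\beta) = V(x'\beta)$, and $\hat{x} = \hat{x}'$ by Lemma~\ref{lem-rep}(1). Thus $X$ is thin in every context with first component $e$. By Proposition~\ref{prop-plus}, so is $X^+$.

Now let $u, v \in X$, and let $x, x' \in X^+$ satisfy $\hat{x} = \hat{x}'$ in all these contexts. We claim that $uxv \approx ux'v$. If $(q,\sigma uxv\beta)$ is reachable, then $(e, q \cdot \Pop(\sigma u), h(v\beta))$ is a context. In this context $V(xv\beta) = V(x'v\beta)$, and \eqref{eq-transparent} yields $L(q,\sigma uxv\beta) = L(q,\sigma ux'v\beta)$. This proves the claim.

So the class of $uxv$ is determined by the classes of $u$ and $v$ and by the finitely many tuples $\hat{x}$. Therefore $X^+ = X \cup XX \cup XX^+X$ is small.
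\end{proof}

\subsection{The exponential case}

For a sliding window lower bound, all separating words must have the same length. We achieve this by pushing and popping extra symbols.

\begin{proposition}
If some context has a wild representation, then $\rho_L(n) \in 2^{\Omega(n)}$ and $F_L(n) \notin o(n)$.
\end{proposition}

\begin{proof}
Fix such a context $(e,R,e_0)$ with its $q$ and $\sigma$, and fix $y \in S$. Let $m$ be large. By Lemma~\ref{lem-rep}(2) there are $p \in R$ and $\beta \in B_0$ such that the sets
\begin{equation} \label{eq-sets}
L(p,x\beta) \cap \Sigma^{\le cm} \qquad (x \in S,\ |x| \le m)
\end{equation}
take $2^{\Omega(m)}$ values, where $c \ge 1$ is a constant. There are finitely many pairs $(p,\beta)$, so all constants below can be chosen independently of $m$.

If $P$ is an idempotent relation on a finite set and $(s,t) \in P$, then there is $s'$ with $(s,s'), (s',s'), (s',t) \in P$. We apply this to $\Push(e)$ and the reachable configuration $(q,\sigma y\beta)$. Since $h(y\beta) = h(\beta)$, we obtain a state $p_0$ such that $(p_0,\beta)$ is reachable, $(p_0,p_0) \in \Push(e)$ and $(p_0,q) \in \Push(\sigma y)$. Applying it to $\Pop(e)$ gives a state $p_1$ with $(q,p_1) \in \Pop(\sigma y)$ and $(p_1,p_1), (p_1,p) \in \Pop(e)$.

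For each $x$ in \eqref{eq-sets}, some input $u_x$ of length $\OO(m)$ leads from $(q_0,\varepsilon)$ to $(p_0,x\beta)$. From there we can push $y^{k+1}$ by looping at $p_0$, and then push $\sigma y$ to reach $q$. We can pop all these symbols again, looping $k$ times at $p_1$, and end in $(p,x\beta)$. The input $w_k$ of this run does not depend on $x$, and $|w_k| = a + bk$ for constants $a$ and $b$. We have $b \ge 1$, because otherwise the DPDA would push forever from $(p_0,\beta)$. Thus
\[
u_x w_k v \in L \iff v \in L(p,x\beta).
\]

For some residue $j$ modulo $b$, the sets \eqref{eq-sets} still take $2^{\Omega(m)}$ values when restricted to words of length congruent to $j$. Let $\ell$ be the least number with $\ell \ge a + cm$ and $\ell \equiv a + j \pmod b$. For each of these words $v$ there is $k$ with $|w_kv| = \ell$. Hence $2^{\Omega(m)}$ words $u_x$ are pairwise separated by words of length exactly $\ell$. This gives $\rho_L(n) \in 2^{\Omega(n)}$, since $\rho_L$ is monotone.

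Moreover, $2^{\Omega(m)}$ of these words $u_x$ have a common length $i \in \OO(m)$. For $n = i + \ell \in \Theta(m)$ they lead to distinct states in every deterministic automaton for $L_n$. So $F_L(n) \in \Omega(n)$ for infinitely many $n$.
\end{proof}

\section{Derandomization} \label{sec-derand}

Theorem~\ref{thm-derand} follows from Theorem~\ref{thm-growth} and the next lemma, which holds for arbitrary languages.

\begin{lemma}
For every language $L$ and $n \ge 2$ we have
\[
F_L(n) \in \OO\big((\Fr_L(n)+1) \cdot \log(n\rho_L(n))\big).
\]
\end{lemma}

\begin{proof}
For each $j < n$ and each pair of residuals of words of length at most $n$, choose a word of length $j$ that lies in exactly one of them, if there is one. The set $Z$ of chosen words has size at most $n\rho_L(n)^2$. For a window $w \in \Sigma^n$ let $Z_w = \{ v \in Z : wv \in L_n\}$.

Suppose that $w, w' \in \Sigma^n$ have different residuals with respect to $L_n$. Then, for some $j < n$, a word of length $j$ separates their suffixes of length $n-j$ with respect to $L$. Some word of length $j$ in $Z$ does the same, so $Z_w \ne Z_{w'}$. Hence $2^{F_L(n)}$ is at most the number of sets $Z_w$.

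Let $k$ be the VC dimension of the family of sets $Z_w$. By the Sauer--Shelah lemma \cite{Sau72}, the family has at most $(|Z|+1)^k$ members. Let $\{v_1, \dots, v_k\}$ be a shattered set. Given $y \in \{0,1\}^k$, Alice picks $w$ such that $v_i \in Z_w$ if and only if $y_i = 1$. She runs an optimal randomized algorithm on $w$ and sends its state. Bob continues the run on $v_i$ and learns $y_i$ with probability at least $2/3$. By Theorem~\ref{thm-index}, $k \in \OO(\Fr_L(n)+1)$.
\end{proof}

\begin{remark}
Theorem~\ref{thm-derand} fails for context-free languages in general. Let $K$ be the set of all words
\[
\$\, x \,\#\, x^\rev \, a^m b\, a^{m-1} b \cdots ab \qquad (m \ge 1,\ x \in \{0,1\}^m).
\]
Its complement $L$ is context-free, since a pushdown automaton can guess which condition is violated. The window size determines $m \in \OO(\sqrt{n})$. Starting from the most recent $\$$, an algorithm can check the format with a counter, and it needs to store only $x$ or a random fingerprint of $x$. So $F_L(n) \in \OO(\sqrt{n})$ and $\Fr_L(n) \in \OO(\log n)$. But $F_L(n) \ge m \in \Omega(\sqrt{n})$ whenever $K$ contains a word of length $n$.
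\end{remark}

\section{Intermediate space bounds} \label{sec-hierarchy}

In this section we prove Theorem~\ref{thm-hierarchy}. The idea is to control how many suffixes of the window can still be extended to a word of the language.

Suppose that a suffix starts with $\#a^k$ and dies once more than $k$ further symbols $\#$ have arrived. Then the $j$-th living suffix from the right needs a budget of at least $j-1$. So a window contains $\OO(\sqrt{n})$ living suffixes. We will make the price of a budget programmable, and we will nest the construction to get beyond $\sqrt{n}$.

\begin{definition}
A DCFL $P \subseteq \Sigma^*$ is \emph{marked} if it is prefix-closed, it contains the letter $\#$, all its nonempty words begin with $\#$, and $\rho_P(n) \in n^{\OO(1)}$. A nonempty suffix of a word is \emph{live} if it belongs to $P$. Let $N_P(n)$ be the maximal number of live suffixes of a word of length at most $n$.
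\end{definition}

\subsection{From live suffixes to space bounds}

\begin{lemma} \label{lem-space}
Let $P$ be marked with $N_P(2n) \in \OO(N_P(n))$ and $N_P(n) \in \OO(n^{1-\epsilon})$ for some $\epsilon > 0$. Then there is a DCFL $L$ such that $F_L(n)$ and $\Fr_L(n)$ belong to $\Theta(N_P(n)\log n)$.
\end{lemma}

\begin{proof}
Let $0$ and $1$ be new letters, and let $\pi$ be the homomorphism that erases them. The language
\[
L = \{ 1^i 0^j \# v : i \ge 1,\ j \ge 0,\ \#\pi(v) \in P \}
\]
is a DCFL.

\medskip\noindent
\emph{Upper bound.} Call an occurrence of $\#$ in the window live if the image under $\pi$ of the suffix starting there belongs to $P$. There are at most $N_P(n)$ live occurrences. Since $P$ is prefix-closed, an occurrence never becomes live again.

For each live occurrence we store its position and the residual of that image with respect to $P$. We also store the interval of window positions from which the text up to the occurrence has the form $1^+0^*$. We maintain the same kind of interval for the end of the window. These data can be updated deterministically and take $\OO(N_P(n)\log n)$ bits. The window belongs to $L$ if and only if its first position lies in the interval of a live occurrence.

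\medskip\noindent
\emph{Lower bound.} Let $n$ be large. Fix a word $w$ of length at most $n/2$ with $N = N_P(\lfloor n/2 \rfloor)$ live suffixes, and let $b = \lfloor (\epsilon/2)\log n \rfloor$. Alice reads her $Nb$ input bits as $b$-bit numbers $y_1, \dots, y_N$, most significant bit first. She inserts the block $1^{y_i}0^{2^b-y_i}$ into $w$ in front of the $i$-th live suffix. The resulting word has length at most $n$. She runs the randomized algorithm on it and sends the state.

Given $i$ and $1 \le j < 2^b$, Bob can append zeros until the window starts at the $j$-th position of the $i$-th block. The window then belongs to $L$ if and only if $y_i \ge j$. If Bob knows the leading bits of $y_i$, one such comparison reveals the next bit. By Theorem~\ref{thm-index}, $\Fr_L(n) \in \Omega(Nb)$.
\end{proof}

\subsection{Certificates}

A function $\eta \colon \N \to \N$ is \emph{admissible} if $\eta(t) \le t/2$, it is computable in space $o(t)$, and there is a constant $c$ with
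\[
-c \le \eta(t) - \eta(s) \le t - s + c \qquad \text{for all } s \le t.
\]

\begin{lemma} \label{lem-cert}
For every admissible $\eta$ there are languages $A$ and $B$ and a function $\val \colon B \to \N$ with the following properties.
\begin{enumerate}
\item $A \cap B = \{ x_t : t \in \N\}$, where $|x_t| \in \Theta(2^{t-\eta(t)})$ and $\val(x_t) = 2^{\eta(t)}$.
\item Followed by an end marker, $A$ and $B$ are accepted by DPDAs whose stacks always consist of a bounded number of unary blocks. On acceptance the first stack is empty, and the second holds $\val(x)$ copies of a fixed symbol.
\end{enumerate}
\end{lemma}

\begin{proof}
We use a deterministic counter machine that can increment, decrement, double and halve its counters, and test them for zero and for parity. It starts with $t$ in its first counter and works in three phases.
\begin{itemize}
\item It computes $\eta(t)$ by simulating a Turing machine, and clears its auxiliary counters. This takes $2^{o(t)}$ steps with counter values $2^{o(t)}$.
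\item It raises a counter to $2^{t-\eta(t)}$ by doubling, and brings it back to zero by halving.
\item It raises the first counter to $2^{\eta(t)}$ by doubling, and halts.
\end{itemize}
We arrange that the total number of steps is even.

Encode a configuration by its state, followed by the counters in unary. Consider the words $C_0C_1 \cdots C_{2s}$ such that $C_0$ is initial, only $C_{2s}$ is halting, and the counters appear in reverse order in the $C_i$ with odd $i$. Let $B$ contain those words in which $C_{2i+1}$ is the successor of $C_{2i}$ for all $i < s$. Let $A$ contain those in which $C_{2i+2}$ is the successor of $C_{2i+1}$ for all $i < s$. Let $\val$ be the value of the first counter in $C_{2s}$.

Then $A \cap B$ consists of the computations $x_t$. Summing geometric series and using $\eta(t) \le t/2$, we get $|x_t| \in \Theta(2^{t-\eta(t)})$. A DPDA verifies a step by pushing one configuration and popping it against the next. The DPDA for $B$ does not compare $C_{2s}$ with anything, so it can push $\val(x)$ instead.
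\end{proof}

No single DPDA verifies a whole certificate. In the next lemma a suffix checks that its own certificate is in $B$, and all older suffixes check that it is in $A$.

\begin{lemma} \label{lem-amplify}
Let $P \subseteq \Sigma^*$ be marked with $N_P(n) \in \Theta(n^\beta)$, where $0 \le \beta < 1$, and let $\eta$ be admissible. Then there is a marked language $P'$ with
\[
N_{P'}(n) \in \Theta\big(n^\beta \cdot 2^{(1-\beta)\eta(\lfloor \log n \rfloor)}\big).
\]
\end{lemma}

\begin{proof}
Take $A$ and $B$ from Lemma~\ref{lem-cert} over an alphabet disjoint from $\Sigma$, and add two new bracket letters. Let $P'$ be the prefix closure of the set of all words
\[
p\,[y_0]\,u_1\,[y_1] \cdots u_k\,[y_k]\,u_{k+1}
\]
with $p \in P \setminus \{\varepsilon\}$, $u_i \in \Sigma^*$, $y_0 \in B$, $y_1, \dots, y_k \in A$ and $k \le \val(y_0)$.

A DPDA for this set first checks $p$ and then $y_0$. It keeps $\val(y_0)$ on the stack as a budget, and removes one unit for each further pair of brackets. It checks the other $y_i$ on top of the budget. After $p$, the relevant part of its stack consists of a bounded number of unary blocks. So the set has polynomially many residuals. Taking the prefix closure does not increase their number, and hence $P'$ is marked. In the following let $t_n = \lfloor \log n \rfloor$.

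\medskip\noindent
\emph{Lower bound.} Let $t = t_n - c_0$ for a large constant $c_0$. Take a word $u \in \Sigma^*$ of length at most $2^{t-\eta(t)}$ with $\Omega(2^{\beta(t-\eta(t))})$ nonempty suffixes in $P$. The word consisting of $2^{\eta(t)}$ copies of $u[x_t]$ has length at most $n$. In every copy of $u$, each of these suffixes starts a live suffix of the whole word. Since $\eta(t) = \eta(t_n) \pm \OO(1)$, this gives the lower bound.

\medskip\noindent
\emph{Upper bound.} Consider a word of length at most $n$. Let $G_0, \dots, G_\ell$, from left to right, be its maximal factors over $\Sigma$ in which a live suffix starts. The part of such a suffix inside $G_i$ belongs to $P$. By concavity, the number of live suffixes is at most
\[
\sum_{i=0}^{\ell} N_P(|G_i|) \in \OO\big((\ell+1)^{1-\beta} n^\beta\big).
\]
It remains to show that $\ell \in \OO(2^{\eta(t_n)})$, and we may assume $\ell \ge 4$.

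Let $1 \le i \le \ell/2$. Since a live suffix starts in $G_i$ and reaches $G_\ell$, the factor $G_i$ is followed by a factor $[y]$ with $y \in B$ and $\val(y) \ge \ell - i - 1$. Since a live suffix starts in $G_0$, we also have $y \in A$. Thus $y = x_t$ for some $t$ with $2^{\eta(t)} \ge \ell/2 - 1$.

The shortest of these $\lfloor \ell/2 \rfloor$ disjoint certificates has length $\OO(n/\ell)$; let $t$ be its parameter. If $t \le t_n$, then $\ell/2 - 1 \le 2^{\eta(t)} \in \OO(2^{\eta(t_n)})$. If $t > t_n$, then $t_n - \eta(t_n) \le t - \eta(t) + c$. So $2^{t_n - \eta(t_n)} \in \OO(n/\ell)$, and again $\ell \in \OO(2^{\eta(t_n)})$.
\end{proof}

\subsection{The hierarchy}

\begin{proposition} \label{prop-spectrum}
For every rational $0 \le \beta < 1$ and every admissible $\eta$ there is a DCFL $L$ such that $F_L(n)$ and $\Fr_L(n)$ belong to
\[
\Theta\big(n^\beta \cdot 2^{(1-\beta)\eta(\lfloor \log n \rfloor)} \cdot \log n\big).
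\]
\end{proposition}

\begin{proof}
The marked language $P = \{\varepsilon, \#\}$ has $N_P(n) = 1$. Applied to $\eta(t) = \lfloor \lambda t \rfloor$ with rational $0 \le \lambda \le 1/2$, Lemma~\ref{lem-amplify} leads from a rational exponent $\gamma$ to any rational exponent between $\gamma$ and $(1+\gamma)/2$. So finitely many applications give a marked language $P$ with $N_P(n) \in \Theta(n^\beta)$. We apply Lemma~\ref{lem-amplify} once more with the given $\eta$. The resulting language satisfies $N_{P'}(2n) \in \OO(N_{P'}(n))$ and $N_{P'}(n) \in \OO(n^{(1+\beta)/2})$, so Lemma~\ref{lem-space} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-hierarchy}]
If $\alpha = 0$, let $\beta = 0$. Otherwise choose a rational $\beta \ge 0$ with $2\alpha - 1 < \beta < \alpha$. Put
\[
E(t) = \frac{\log f(2^t) - \log t - \beta t}{1-\beta}.
\]
The differences $E(t+1) - E(t)$ converge to $(\alpha-\beta)/(1-\beta) < 1/2$, and they are eventually nonnegative. Compute an integer within $\OO(1)$ of $E(t)$ and clip it to the range from $0$ to $\lfloor t/2 \rfloor$. This defines an admissible function $\eta(t) = E(t) \pm \OO(1)$. For this $\eta$ the bound in Proposition~\ref{prop-spectrum} is $\Theta(f(2^{\lfloor \log n \rfloor})) = \Theta(f(n))$.
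\end{proof}

\section{Space exponents}

In this section we prove Theorem~\ref{thm-exponents}. We first show that no other pairs occur.

\begin{lemma}
For every DCFL $L$ the exponent $\alpha$ of $\Fr_L$ is limsup computable, and the exponent of $F_L$ is $\alpha$ or $1$.
\end{lemma}

\begin{proof}
The second statement follows from Theorem~\ref{thm-derand}. For the first, let $G(n)$ be the least number of states of a probabilistic automaton that decides $L_n$ with error at most $1/3$ on all streams of length at most $2n$. The existence of such an automaton with a given number of states is a first-order statement about the real field. So $G$ is computable by Tarski's theorem \cite{Tar51}.

Clearly $\log G(n) \le \Fr_L(n)$. Conversely, we can start a fresh copy of this automaton every $n$ steps, discard it after $2n$ steps, and always answer with the oldest copy. This shows $\Fr_L(n) \le 2\log G(n) + \OO(\log n)$. Hence $\Fr_L$ has the same exponent as the computable function $\log G$.
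\end{proof}

\begin{lemma}
For every limsup computable $\alpha \in [0,1]$, both $(\alpha,\alpha)$ and $(1,\alpha)$ are the pair of exponents of a DCFL.
\end{lemma}

\begin{proof}
For $\alpha = 1$ take $a\{a,b\}^*$, whose randomized complexity is not in $o(n)$ \cite{GHL18}. For $\alpha < 1$ choose a rational $0 \le \beta < 1$ with $\beta \le \alpha \le (1+\beta)/2$. Then $\lambda = (\alpha-\beta)/(1-\beta)$ is the limit superior of a sequence of rationals in $[0,1/2]$. Fix a Turing machine that prints this sequence, completing at most one term per step.

For $s \ge 2$ let $a(s)$ be the last term completed within $\lfloor \log\log s \rfloor$ steps. Put $a(s) = 0$ if there is no such term or if $s = 1$. The function $\eta(t) = \lfloor a(1) + \dots + a(t) \rfloor$ is computable in space polylogarithmic in $t$, and it is admissible. The $i$-th term of the sequence equals $a(s)$ on a whole interval $s_i \le s < s_i^2$, where $s_i \to \infty$. Hence $\limsup \eta(t)/t = \lambda$. Proposition~\ref{prop-spectrum} yields a DCFL $L$ for which both exponents equal $\beta + (1-\beta)\lambda = \alpha$.

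For the pair $(1,\alpha)$, let $L'$ be the union of $L$ with a copy of $\{ \$ x \# x^\rev : x \in \{a,b\}^* \}$ over a disjoint alphabet. This is a DCFL, and $F_{L'}(n) \ge n/2 - 1$ for even $n$. A randomized algorithm handles the palindromes with $\OO(\log n)$ bits, using a counter and a fingerprint of the text after the most recent $\$$. So $\Fr_L(n) \le \Fr_{L'}(n) \in \OO(\Fr_L(n) + \log n)$, and $\Fr_{L'}$ has exponent $\alpha$.
\end{proof}

\end{document}
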